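\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\ZF}{{\sf ZF}}
\newcommand{\ZFL}{{\sf ZFL}}
\newcommand{\KP}{{\sf KP}}
\newcommand{\B}{{\sf B}}
\newcommand{\T}{{\sf T}}
\newcommand{\calh}{{\cal H}}
\newcommand{\cals}{{\cal S}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\res}{{\upharpoonright}}

\title{Exact bounds on the provably countable ordinals:\\
Zermelo-Fraenkel set theory and its fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exact bounds on the definable countable ordinals that provably exist in $\ZF$ and in fragments with restricted Collection and Induction. Under $V=L$, Arai's ordinal $\Psi_{\omega_1,n}\omega_{k+1}(I+1)$ is the exact bound for $\Sigma_{n+1}$-definitions in the fragment with $\Sigma_{n+1}$-Collection and $\Pi_{n+k}$-Induction. In his theorem for $\ZF$ itself, the argument of $\Psi$ can be lowered to $0$.
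\end{abstract}

\section{Introduction}

Ordinal analysis usually measures a set theory by a recursive ordinal, cf.\ \cite{Buchholz,RathjenFrag,RathjenPow}. T.~Arai \cite{Arai} proposed to measure it by the definable countable ordinals whose existence it proves. Write $\ZFL$ for $\ZF+(V=L)$ and $I$ for the order type of the class of ordinals. Put $\omega_0(a)=a$ and $\omega_{k+1}(a)=\omega^{\omega_k(a)}$. By iterating $\Sigma_n$-Skolem hulls, Arai defined countable ordinals $\Psi_{\omega_1,n}\alpha$ and showed
\begin{equation}\label{eq:arai}
\ZFL\vdash\exists x\in L_{\omega_1}\varphi(x)\ \Rightarrow\
\exists n<\omega\,[\ZFL\vdash\exists x\in L_{\Psi_{\omega_1,n}\omega_n(I+1)}\varphi(x)].
\end{equation}
Here $n$ is read off from the given proof. This leaves open the least bound for formulae $\varphi$ of a given complexity. It also leaves open which theory an individual ordinal $\Psi_{\omega_1,n}\omega_k(I+1)$ measures. We answer both questions, and we remove the hypothesis $V=L$.

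Our base theory $\B$ has Power set, $\Delta_0$-Separation and the hierarchy $V_\xi$, but no Collection. For $n,k\geq1$, the theory $\T_{n,k}$ adds $\Sigma_{n+1}$-Collection and $\in$-induction for $\Sigma_{n+1}\cup\Pi_{n+k}$-formulae, cf.\ Definition \ref{df:theories}. The union of these theories is $\ZF$. The $\Sigma_{n+1}$-formula $\Psi_n\alpha\dn$ says that the collapsing functions converge at $\alpha$, cf.\ Definition \ref{df:conv}.

\begin{theorem}\label{th:frag}
Let $n\geq2$, $k\geq1$, $T=\T_{n,k}+(V=L)$ and $\alpha_m=\omega_k(I\cdot m)$ for $1\leq m<\omega$.
\begin{enumerate}
\item For each $m$, $T$ proves $\Psi_n\alpha_m\dn$ and $\Psi_{\omega_1,n}\alpha_m<\omega_1$.
\item For a $\Sigma_{n+1}$-formula $\varphi(x)$, we have $T\vdash\exists x\in L_{\omega_1}\varphi(x)$ iff for some $m$
\[
\B+(V=L)+\Psi_n\alpha_m\dn\ \vdash\ \exists x\in L_{\Psi_{\omega_1,n}\alpha_m}\varphi(x).
\]
\end{enumerate}
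\end{theorem}

For $\ZFL$ itself, an elementary argument lowers the bound in (\ref{eq:arai}) and makes it independent of the proof.

\begin{theorem}\label{th:zero}
For $n\geq2$ and a $\Sigma_n$-formula $\varphi(x)$,
\[
\ZFL\vdash\exists x\in L_{\omega_1}\varphi(x)\to\exists x\in L_{\Psi_{\omega_1,n}0}\,\varphi(x).
\]
\end{theorem}

This is best possible among Arai's ordinals, but the exact bound for $\ZFL$ is not one of them, cf.\ Corollary \ref{cor:ord}. The next theorem gives the exact bounds in general, without Choice or $V=L$. Roughly, $\delta$ is {\it $(n,a)$-large\/} if $V_\delta$ is an $a$-fold limit of its $\Sigma_n$-elementary levels, cf.\ Definition \ref{df:large}.

\begin{theorem}\label{th:general}
Consider either of the following cases.
\begin{itemize}
\item[(a)] $T=\T_{n,k}+A$ for a $\Sigma_{n+2}$-sentence $A$, and $1\leq j\leq n$. Let `$m$-large' mean $(n,\omega_{k-1}(I\cdot m))$-large.
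\item[(b)] $T=\ZF+A$ for any sentence $A$, and $j\geq1$. Let `$m$-large' mean $(m,1)$-large.
\end{itemize}
For $m\geq 1$ let $\delta_m$ be the least $m$-large $\delta$ such that $V_\delta\prec_{\Sigma_j}V$ and $V_\delta\models A$. Let $\vartheta_m$ be the least ordinal above all countable ordinals defined in $V_{\delta_m}$ by one of the first $m$ formulae.

Then $x=\vartheta_m$ is a $\Sigma_{j+1}$-formula, and $T$ proves that $\vartheta_m$ exists and is countable. For a $\Sigma_{j+1}$-formula $\varphi(x)$, we have $T\vdash\exists x\in L_{\omega_1}\varphi(x)$ iff for some $m$
\[
\B+(\vartheta_m\mbox{ exists})\vdash\exists x\in L_{\vartheta_m}\varphi(x).
\]
\end{theorem}

Case (b) needs only the reflection theorem, while case (a) needs proof theory. Under $V=L$ there is also a version for $j=0$, cf.\ section \ref{sect:proof}.

To state the results in terms of ordinals, work in $L$ and interpret $I$ as an inaccessible cardinal. This assumption is made only in Corollary \ref{cor:ord}. For a theory $T$ true in $L_I$, let $|T|_l$ be the supremum of the $\alpha<\omega_1$ such that $T\vdash\exists!x<\omega_1\,\varphi(x)$ and $L_I\models\varphi(\alpha)$ for some $\Sigma_l$-formula $\varphi$.

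\begin{cor}\label{cor:ord}
Let $n,j\geq2$ and $k\geq1$.
\begin{enumerate}
\item\label{cor:ord1} $|\T_{n,k}+(V=L)|_{n+1}=\Psi_{\omega_1,n}\omega_{k+1}(I+1)$.
\item\label{cor:ord2} With $\vartheta_m$ as in Theorem \ref{th:general}(b) for $A\equiv(V=L)$,
\[
\sup_{i<\omega}\Psi_{\omega_1,j}\omega_i(I+1)\ <\ |\ZFL|_{j+1}=\sup_m\vartheta_m\ <\ \Psi_{\omega_1,j+1}0.
\]
\item\label{cor:ord3} Arai's ordinal $\Psi_{\omega_1}\varepsilon_{I+1}:=\sup_n\Psi_{\omega_1,n}\omega_n(I+1)$ equals $\sup_n\Psi_{\omega_1,n}0$. It is the least ordinal not definable in $L_I$.
\end{enumerate}
\end{cor}

\noindent{\bf Remark}.
Thus the $n$-th bound in (\ref{eq:arai}) is the exact $\Sigma_{n+1}$-bound of $\T_{n,n-1}+(V=L)$. The supremum of these bounds is the same for $\ZFL$ as for every extension true in $L_I$. Theorem \ref{th:zero} applies in particular to the large cardinal theories of \cite{AraiWC,AraiInd}.
\medskip

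The closest earlier result is in Arai \cite{AraiPi1}. It bounds the $\Sigma_2$-definable countable ordinals of $\KP\omega+(V=L)+\Pi_1\mbox{-Collection}+(\omega_1\mbox{ exists})$, a theory with full Foundation and without Power set. The correspondence between the complexity of Induction and the height of a tower goes back to Gentzen \cite{Gentzen}. For fragments of $\KP\omega$ it is due to Rathjen \cite{RathjenFrag,RathjenPrim}, and Theorem \ref{th:frag} lifts that pattern to the higher levels of Collection. Bounds in the von Neumann hierarchy were obtained for Power Kripke-Platek set theory in \cite{RathjenPow,CookRathjen}.

McKenzie \cite{McKenzie} compares fragments of Collection over a base theory close to $\B$. Our large ordinals form a Bachmann-style hierarchy, analogous to the iterated Mahlo operations of \cite{AraiCons}. The passage from $n$ to a smaller $j$ has a parallel in second-order arithmetic, cf.\ Suzuki \cite{Suzuki}.

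The paper is arranged as follows. Section \ref{sect:correct} fixes the theories. Section \ref{sect:large} introduces large ordinals and shows which of them provably exist. Section \ref{sect:psi} expresses Arai's functions by large ordinals. Section \ref{sect:deriv} gives the matching upper bound, and section \ref{sect:proof} concludes the theorems. It also proves a form of the conservation result anticipated at the end of \cite{Arai}.

The upper bound uses a simple form of Buchholz' controlled derivations \cite{Buchholz}. We treat $\Sigma_n$-truth as atomic and work over a single set $V_\theta$, so derivations are sets and no fixed point theory is needed. Once cut formulae have at most one quantifier, the only difficult inference is Collection. Its premise holds in a smaller level $V_\eta$, and then $V_\eta$ is a collecting set. Hence a derivation of height $a$ is sound in every $a$-fold limit of correct levels.

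\section{$\Sigma_n$-correct levels}\label{sect:correct}

Throughout, $n,k\geq1$ are fixed numerals.

\begin{definition}\label{df:theories}{\rm
\begin{enumerate}
\item The axioms of $\B$ are Extensionality, Pair, Union, Infinity, Power set, $\Delta_0$-Separation, Foundation for sets, `the sequence $\langle V_\zeta:\zeta\leq\xi\rangle$ exists for each ordinal $\xi$', and `each set lies in some $V_\xi$'.
\item $\Phi$-Induction is the schema $\forall x(\forall y\in x\,A(y)\to A(x))\to\forall x\,A(x)$ for $A\in\Phi$, with parameters.
\item $\T_{n,k}:=\B+\Sigma_{n+1}\mbox{-Collection}+(\Sigma_{n+1}\cup\Pi_{n+k})\mbox{-Induction}$.
\end{enumerate}}
\end{definition}

Each axiom of $\B$ has the form $\forall\vec x\exists y\,P$ with $P\in\Pi_1$, and $\B$ proves that $V_\delta\models\B$ for limit $\delta>\omega$. In $\B$ we have satisfaction relations for set structures and the usual satisfaction predicate for $\Sigma_n$-formulae. We also have recursion along well ordered sets, provided the values are subsets of a fixed set.

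The expression $x\in L_{\omega_1}$ abbreviates the $\Sigma_1$-formula `$x\in L_\xi$ for a countable $\xi$'. A property of $\delta$ and of parameters from $V_\delta$ is {\it local\/} if its quantifiers are bounded by $V_{\delta+i}$ for a fixed $i<\omega$.

\begin{definition}{\rm (Cf.\ \cite{Bagaria}.)
$C^{(n)}$ is the class of epsilon numbers $\delta$ with $V_\delta\prec_{\Sigma_n}V$. We write $\eta\prec_n\delta$ if $\eta<\delta$ are epsilon numbers and $V_\eta\prec_{\Sigma_n}V_\delta$.}
\end{definition}

\begin{proposition}\label{prp:correct}
The following are provable in $\B$.
\begin{enumerate}
\item $C^{(n)}$ is closed. If $\delta\in C^{(n)}$, then $C^{(n)}\cap\delta=\{\eta:\eta\prec_n\delta\}$, and each $\Sigma_{n+1}$-statement true in $V_\delta$ is true.
\item For local $P$, both `$\delta\in C^{(n)}\land P(\delta)$' and `$\delta$ is the least element of $C^{(n)}$ with $P(\delta)$' are $\Sigma_{n+1}$.
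\end{enumerate}
\end{proposition}
\bprf
The first part follows from the Tarski-Vaught test. For the second, assert that there is an $f=\langle V_\zeta:\zeta\leq\delta+i\rangle$ such that $f(\delta)\prec_{\Sigma_n}V$ and $P$ holds. These three conditions on $f$ are $\Pi_1$, $\Pi_n$ and $\Delta_0$, resp. Minimality is local by the first part.
\eprf

\begin{proposition}\label{prp:refl}
$\T_{n,1}$ proves $\Sigma_n$-Separation, admits definitions by $\Sigma_{n+1}$-recursion, and proves that $C^{(n)}$ is unbounded.
\end{proposition}
\bprf
This is standard, cf.\ \cite{Barwise,McKenzie}. By Collection, the classes $\Sigma_i$ for $i\leq n+1$ are closed under bounded quantifiers. Let $P\in\Pi_{i-1}$ with $i\leq n$. Collection applied to $\forall x\in c\,\exists y(P(x,y)\lor\forall y'\lnot P(x,y'))$ gives a set containing a witness for each $x\in c$ that has one. Induction on $i$ yields $\Sigma_n$-Separation. Then $\Delta_{n+1}$-Separation, $\Sigma_{n+1}$-Replacement and the recursion theorem follow as in $\KP$. The last of these uses $\Sigma_{n+1}$-Induction.

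Let $g(\xi)$ be the least $\zeta>\omega^\xi$ such that each true $\Sigma_n$-statement with parameters in $V_\xi$ has a witness in $V_\zeta$. Then $g$ is a total $\Sigma_{n+1}$-function, and $\sup_ig^i(\xi)\in C^{(n)}$.
\eprf

\section{Ordinals for correct levels}\label{sect:large}

We use notations below $\varepsilon_{I+1}$ as in \cite[section 4]{Arai}. A notation is an ordinal, or $I$, or a Cantor normal form $\omega^{a_1}+\cdots+\omega^{a_l}+\xi$ with notations $a_1\geq\cdots\geq a_l\geq I$ and an ordinal $\xi$. Here $\omega^I=I$. Let $|a|$ be the largest ordinal occurring in $a$, with $|I|=0$.

For an epsilon number $\delta$, the set $E_\delta:=\{a:|a|<\delta\}\subset V_\delta$ is the closure of $\delta\cup\{I\}$ under $+$ and $a\mapsto\omega^a$. It is a copy of $\varepsilon_{\delta+1}$, and the usual proof that it is well ordered works in $\B$. We write $E_\delta\cap a$ for $\{b\in E_\delta:b<a\}$. For $a,b,c\in E_\delta$,
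\begin{equation}\label{eq:cnf}
c<b+\omega^a\ \Rightarrow\ c\leq b\ \lor\ \exists a'\in E_\delta\cap a\,\exists i<\omega\,(c<b+\omega^{a'}\cdot i).
\end{equation}
Put $\lambda_{k,m}:=\omega_{k-1}(I\cdot m)$.

\begin{definition}\label{df:large}{\rm
By recursion on $\delta$, call $\delta$ {\it $(n,a)$-large\/} if $\delta$ is an epsilon number, $a\in E_\delta$, and for each $b\in E_\delta\cap a$ the $(n,b)$-large $\eta\prec_n\delta$ are cofinal in $\delta$. Let $C^{(n)}_a$ be the class of $(n,a)$-large elements of $C^{(n)}$.}
\end{definition}

Largeness is local. We drop $n$ from `$(n,a)$-large' and from $C^{(n)}_a$ when it is fixed. The following is immediate from the definition and Proposition \ref{prp:correct}.

\begin{proposition}\label{prp:large}
The following are provable in $\B$.
\begin{enumerate}
\item If $\delta$ is $a$-large and $b\in E_\delta\cap a$, then $\delta$ is $b$-large.
\item Let $\delta\in C^{(n)}$ and $a\in E_\delta$. Then $\delta\in C_a$ iff $C_b\cap\delta$ is cofinal in $\delta$ for every $b\in E_\delta\cap a$.
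\item $C_a$ is closed.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:next}
In $\B$, each $\theta\in C^{(n+1)}$ is $(n,a)$-large for every $a\in E_\theta$.
\end{lemma}
\bprf
By induction on $a$. Let $b\in E_\theta\cap a$ and $\xi<\theta$. By IH, $\theta$ witnesses the $\Sigma_{n+1}$-statement $\exists\delta>\xi\,(\delta\in C^{(n)}_b)$. Hence there is a witness below $\theta$.
\eprf

\begin{lemma}\label{lem:lower}
For each $m<\omega$, $\T_{n,k}$ proves that $C^{(n)}_{\lambda_{k,m}}$ is unbounded.
\end{lemma}
\bprf
Let $U(a)$ be the $\Pi_{n+2}$-formula `$C_a$ is unbounded'.

\smallskip\noindent{\bf Case 1}. $k=1$.

$U(0)$ holds by Proposition \ref{prp:refl}. Let $a=I\cdot m$ and assume $U(a)$. We show $U(a+I)$. By $\Sigma_{n+1}$-recursion, $C_a$ has a continuous increasing enumeration $f$, and $f$ has unboundedly many fixed points. Let $\delta=f(\delta)$. We show by induction on $\zeta<\delta$ that
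\[
0<\eta<\delta\ \land\ f(\omega^\zeta\cdot\eta)>\zeta\ \Rightarrow\ f(\omega^\zeta\cdot\eta)\in C_{a+\zeta}.
\]
Let $\gamma=f(\omega^\zeta\cdot\eta)$ and $b\in E_\gamma\cap(a+\zeta)$. If $b<a$, then $C_b$ is cofinal in $\gamma$ since $\gamma\in C_a$. Otherwise $b=a+\zeta'$ with $\zeta'<\zeta$. Then $\omega^\zeta\cdot\eta$ is a limit of multiples of $\omega^{\zeta'}$, so $C_b$ is cofinal in $\gamma$ by IH and continuity.

It follows that $C_{a+\zeta}$ is cofinal in $\delta$ for every $\zeta<\delta$. Since also $\delta\in C_a$, we obtain $\delta\in C_{a+I}$.

\smallskip\noindent{\bf Case 2}. $k\geq2$.

First, $U$ is progressive. Assume $\forall b<a\,U(b)$. For an epsilon number $\xi>|a|$, let $g(\xi)$ be the least $\delta\in C^{(n)}$ above $\xi$ such that $C_b$ meets the interval $(\xi,\delta)$ for every $b\in E_\xi\cap a$. It exists by $\Sigma_{n+1}$-Collection, and $g$ is $\Sigma_{n+1}$ by Proposition \ref{prp:correct}. Then $\sup_ig^i(\xi)\in C_a$.

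Write $F\res b$ for $\forall c<b\,F(c)$. Let $TI(l,a)$ be the schema saying that $F\res a$ holds for each progressive $\Pi_l$-formula $F$. It suffices to prove $TI(n+2,\lambda_{k,m})$.

Let $F\in\Pi_{n+k}$ be progressive. By metainduction on $m$ we have
\[
\forall b\,(F\res b\to F\res(b+I^m)).
\]
For the step, fix $b$ with $F\res b$ and prove the $\Pi_{n+k}$-formula $F\res(b+I^m\cdot\xi)$ by induction on ordinals $\xi$. As $I^m=\omega^{I\cdot m}$, this gives $TI(n+k,\omega_1(I\cdot m))$.

Now let $n+2\leq l<n+k$, and let $F\in\Pi_l$ be progressive. Gentzen's formula $J(a):\equiv\forall b(F\res b\to F\res(b+\omega^a))$ is $\Pi_{l+1}$. It is progressive by (\ref{eq:cnf}) and $\Pi_l$-induction on $i<\omega$. So $TI(l+1,a)$ yields $J(a)$, and hence $F\res\omega^a$. Applying this step $k-2$ times gives $TI(n+2,\omega_{k-1}(I\cdot m))$.
\eprf

\section{Collapsing functions}\label{sect:psi}

In this section $n\geq2$, and we work in $\B+(V=L)$. We use elementary facts on $L$ from \cite{Devlin}. For $\theta\in C^{(1)}$ we have $V_\theta=L_\theta$, since `$x\in L$' is $\Sigma_1$. As ${\cal P}(\omega)\in L_\theta$, the ordinal $\omega_1$ exists and is below $\theta$.

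Fix $\theta\in C^{(n)}$. For parameters in $V_\theta$, $\Sigma_n$-definability in $V$ and in $V_\theta$ coincide.

\begin{lemma}\label{lem:witness}
If $\varphi\in\Sigma_n$, $p\in V_\theta$ and $\exists x\,\varphi(x,p)$, then some such $x$ is $\Sigma_n$-definable from $p$.
\end{lemma}
\bprf
There is an $\eta\in C^{(n-1)}$ with $p\in V_\eta$ and $V_\eta\models\exists x\,\varphi(x,p)$, namely $\theta$. The least such $\eta$ is $\Sigma_n$-definable from $p$ by Proposition \ref{prp:correct}. Take the $<_L$-least $x$ with $V_\eta\models\varphi(x,p)$.
\eprf

Let $R$ be the class of uncountable regular cardinals. Notations $\geq I$ are regarded as distinct from sets. For $X\subset V_\theta\cup E_\theta$, the expression $X\cap I$ means $X\cap\theta$.

\begin{definition}\label{df:psi}{\rm
Define $\calh^\theta_\alpha(X)$ and $\Psi^\theta_\kappa\alpha$, for $X\subset V_\theta$ and $\kappa\in(R\cap\theta)\cup\{I\}$, by recursion on $\alpha\in E_\theta$. The set $\calh^\theta_\alpha(X)\subset V_\theta\cup E_\theta$ is the closure of $\{0,I\}\cup X$ under
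\begin{enumerate}
\item $+$ and $a\mapsto\omega^a$,
\item $\Sigma_n$-definability from parameters in $V_\theta$,
\item $(\kappa,\gamma)\mapsto\Psi^\theta_\kappa\gamma$ for $\gamma<\alpha$.
\end{enumerate}
$\Psi^\theta_\kappa\alpha$ is the least $\beta\in\kappa\cap\theta$ such that $\kappa\in\calh^\theta_\alpha(\beta)$ and $\calh^\theta_\alpha(\beta)\cap\kappa\subset\beta$. If there is none, it is $\kappa$.}
\end{definition}

With the universe in place of $V_\theta$, this is the definition of $\Psi_{\kappa,n}\alpha$ in \cite[Definition 4.4]{Arai}, up to two inessential differences.

First, that definition has two further clauses for Mostowski collapses. The collapse of a $\Sigma_1$-hull can be computed in any $V_\delta$ with $\delta\in C^{(1)}$ containing the arguments. So it is $\Sigma_2$-definable and is covered by clause 2. The other collapse is applied only to transitive hulls and produces nothing new.

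Second, that definition is confined to notations below $\omega_{n+1}(I+1)$. Lifting this restriction changes none of its values, since larger notations generate only larger notations in those hulls.

Write $\psi\alpha$ for $\Psi^\theta_I\alpha$. Call $\sigma\in C^{(n)}\cap\theta$ {\it $\alpha$-closed\/} if $\psi\gamma<\sigma$ for every $\gamma\in E_\sigma\cap\alpha$.

\begin{lemma}\label{lem:psi}
Let $\alpha\in E_\theta$.
\begin{enumerate}
\item\label{lem:psi1} $\psi$ is weakly increasing. $\psi\alpha$ is the least $\alpha$-closed ordinal if there is one, and $I$ otherwise.
\item\label{lem:psi2} $\Psi^\theta_{\omega_1}\alpha=\calh^\theta_\alpha(\emptyset)\cap\omega_1<\omega_1$.
\item\label{lem:psi3} Suppose $\psi\alpha<\theta<\theta'\in C^{(n)}$. Then $\Psi^{\theta'}_\kappa\alpha=\Psi^\theta_\kappa\alpha$ for $\kappa\in(R\cap\theta)\cup\{I\}$. In $\ZFL$ the same holds with the universe in place of $V_{\theta'}$.
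\end{enumerate}
\end{lemma}
\bprf
\ref{lem:psi}.\ref{lem:psi1}. The hulls increase with $\alpha$, and hence so does $\psi$. If $\sigma$ is $\alpha$-closed, then $V_\sigma\cup E_\sigma$ is closed under clauses 1--3, because $\Psi^\theta_\kappa\gamma\leq\kappa$. So $\psi\alpha\leq\sigma$.

Conversely let $\beta=\psi\alpha<\theta$ and $H=\calh^\theta_\alpha(\beta)$. Then $H\cap\theta=\beta$ is an epsilon number and $E_\beta\subset H$. By Lemma \ref{lem:witness}, $M=H\cap V_\theta\prec_{\Sigma_n}V_\theta$. The rank of an element of $M$ lies in $M$, so $M\subset V_\beta$. For $\xi<\beta$, the set $M$ contains $V_\xi$ and a map from an ordinal onto $V_\xi$. The domain of this map is below $\beta$, so $V_\xi\subset M$. Thus $M=V_\beta$ and $\beta\in C^{(n)}$. Finally, for $\gamma\in E_\beta\cap\alpha$ we have $\psi\gamma\leq\beta<\theta$, and so $\psi\gamma\in H\cap\theta=\beta$.

\ref{lem:psi}.\ref{lem:psi2}. The set $H=\calh^\theta_\alpha(\emptyset)$ is countable, and it contains the $\Sigma_2$-definable ordinal $\omega_1$. With each countable $\xi>0$ it contains a map from $\omega$ onto $\xi$. So $\beta=H\cap\omega_1$ is a countable ordinal, and $\calh^\theta_\alpha(\beta)=H$. Every hull $\calh^\theta_\alpha(\beta')$ includes $H$, so $\beta$ is least.

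\ref{lem:psi}.\ref{lem:psi3}. We prove the assertion for all $\gamma\leq\alpha$ in $E_\theta$ by induction. By IH and $\psi\gamma\leq\psi\alpha<\theta$, the two versions of clause 3 at stage $\gamma$ agree on $V_\theta\cup E_\theta$ and take values below $\theta$. Hence the two hulls of each $X\subset V_\theta$ coincide. This gives the assertion for $\kappa<\theta$. It gives it for $\kappa=I$ as well, since $\psi\gamma<\theta$.
\eprf

\begin{definition}\label{df:conv}{\rm
$\Psi_n\alpha\dn$ says that there is a $\theta\in C^{(n)}$ with $\alpha\in E_\theta$ and $\Psi^\theta_I\alpha<\theta$. In this case put $\Psi_{\kappa,n}\alpha:=\Psi^\theta_\kappa\alpha$ for $\kappa\in\{\omega_1,I\}$.}
\end{definition}

By Lemma \ref{lem:psi}.\ref{lem:psi3}, this is independent of $\theta$, and in $\ZFL$ it agrees with Arai's function. By Proposition \ref{prp:correct}, both $\Psi_n\alpha\dn$ and $x=\Psi_{\omega_1,n}\alpha$ are $\Sigma_{n+1}$.

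\begin{lemma}\label{lem:compare}
Let $a>0$ and $|a|<\omega$. Then $\psi(\omega^a)$ is the least element of $C_a\cap\theta$ if this set is nonempty, and $I$ otherwise.
\end{lemma}
\bprf
We prove two claims for all $\alpha,a\in E_\theta$.

\smallskip\noindent{\bf Claim 1}. If $\sigma\in C_a\cap\theta$, $\alpha\in E_\sigma$ and $\psi\alpha<\sigma$, then $\sigma$ is $(\alpha+\omega^a)$-closed.

Use induction on $\sigma$. By (\ref{eq:cnf}) and monotonicity, it suffices to show $\psi(\alpha+\omega^b\cdot i)<\sigma$ for $b\in E_\sigma\cap a$ and $i<\omega$. This holds for $i=0$. Given it for $i$, pick $\eta\in C_b\cap\sigma$ above $|\alpha|$ and $\psi(\alpha+\omega^b\cdot i)$. By IH, $\eta$ is $(\alpha+\omega^b\cdot(i+1))$-closed. Hence $\psi(\alpha+\omega^b\cdot(i+1))\leq\eta<\sigma$.

\smallskip\noindent{\bf Claim 2}. If $\sigma=\psi(\alpha+\omega^a)<\theta$ and $\alpha,a\in E_\sigma$, then $\sigma\in C_a$.

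Use induction on $a$. The case $a=0$ is Lemma \ref{lem:psi}.\ref{lem:psi1}. Let $a>0$, so that $\mu=\alpha+\omega^a$ is a limit.

First we show that the values $\psi\gamma<\sigma$ for $\gamma\in E_\sigma\cap\mu$ are cofinal in $\sigma$. Their supremum $\sigma'\leq\sigma$ lies in $C^{(n)}$. Given $\gamma\in E_{\sigma'}\cap\mu$, monotonicity yields a $\gamma'\in E_\sigma\cap\mu$ with $\gamma'>\gamma$ and $\psi\gamma'>|\gamma|$. Since $\psi\gamma'$ is $\gamma'$-closed, $\psi\gamma<\psi\gamma'\leq\sigma'$. So $\sigma'$ is $\mu$-closed, and $\sigma'=\sigma$.

Now let $b\in E_\sigma\cap a$ and $\max\{|b|,|\mu|\}\leq\xi<\sigma$. Pick $\gamma\in E_\sigma\cap\mu$ with $\tau=\psi\gamma>\xi$. Let $\gamma'$ be the least element of $E_\tau$ with $\gamma'\geq\gamma$. Then $\gamma'\leq\mu$, because $\mu\in E_\tau$. Since $E_\tau\cap\gamma'=E_\tau\cap\gamma$, the ordinal $\tau$ is $\gamma'$-closed, so $\psi\gamma'=\tau<\sigma$. Hence $\gamma'<\mu$, and therefore $\gamma'+\omega^b\in E_\tau\cap\mu$. Thus $\xi<\tau\leq\psi(\gamma'+\omega^b)<\sigma$, and $\psi(\gamma'+\omega^b)\in C_b$ by IH. This proves Claim 2.

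\smallskip
Take $\alpha=0$ in both claims. Claim 1 applies because $a>0$ and $\sigma\in C_a$ imply $\psi0=\min C^{(n)}<\sigma$. It gives $\psi(\omega^a)\leq\sigma$ for each $\sigma\in C_a\cap\theta$. Claim 2 gives $\psi(\omega^a)\in C_a$ whenever $\psi(\omega^a)<\theta$.
\eprf

\section{Controlled derivations for $\T_{n,k}$}\label{sect:deriv}

In this section $n,k\geq1$, and $V=L$ is not assumed. We prove the following converse of Lemma \ref{lem:lower}.

\begin{theorem}\label{th:upper}
If $\T_{n,k}$ proves a $\Pi_{n+2}$-sentence $D$, then for all sufficiently large $m$,
\[
\B\vdash\forall\theta\,(\theta\mbox{ is }(n,\lambda_{k,m})\mbox{-large}\to V_\theta\models D).
\]
Hence $\T_{n,k}$ has the same $\Pi_{n+2}$-theorems as $\B+\{C^{(n)}_{\lambda_{k,m}}\mbox{ is unbounded}:m<\omega\}$.
\end{theorem}

\subsection{A finitary calculus}

Let $\Delta_0(\Sigma_n)$ be the closure of the $\Sigma_n$-formulae under connectives and bounded quantifiers. These formulae are absolute between $V_\eta$ and $V_\delta$ when $\eta\prec_n\delta$. For each $P(\vec x)\in\Delta_0(\Sigma_n)$ take a new predicate symbol, and write $[P(\vec x)]$ for the atomic formula, which is to be read as $P$. Formulae are in negation normal form. A formula has {\it degree\/} $r$ if it consists of $r$ quantifiers followed by a literal.

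An {\it induction formula\/} $A(x)$ is a formula of one of the two following forms, possibly with parameters. To each we assign a formula $A^*(x)$ of the same degree.
\begin{description}
\item[($\Sigma$)] $A(x)\equiv\exists z[P(z,x)]$. Put $A^*(x):\equiv\exists w[\forall y\in x\,\exists z\in w\,P(z,y)]$.
\item[($\Pi$)] $A(x)\equiv\forall u\,C(u,x)$ has degree $k$, where $C(u,x)\equiv\vec Q\vec w\,[P(u,x,\vec w)]$. Put $A^*(x):\equiv\forall v\,C^*(v,x)$, where $C^*(v,x):\equiv\vec Q\vec w\,[P^*(v,x,\vec w)]$ and $P^*$ says `if $v=\langle u,y\rangle$ with $y\in x$, then $P(u,y,\vec w)$'.
\end{description}
In both cases $\B$ proves $A^*(x)\to\forall y\in x\,A(y)$.

The calculus is one-sided, with the usual logical rules and cut. A sequent is initial if it includes a set $\Delta$ of formulae of degree $\leq1$ such that $\B\vdash\bigvee\Delta$. There are two further rules:
\[
\frac{\Gamma,\ \forall x\exists y[x\in t\to P]}{\Gamma,\ \exists z[\forall x\in t\,\exists y\in z\,P]}\,(Coll)
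\qquad
\frac{\Gamma,\ \lnot A^*(x),\ A(x)}{\Gamma,\ A(t)}\,(Ind)
\]
In $(Ind)$, $A$ is an induction formula and $x$ is an eigenvariable.

\begin{lemma}\label{lem:finitary}
If $\T_{n,k}\vdash\forall x\exists y\,P$ with $P\in\Pi_n$, then $\forall x\exists y[P]$ has a derivation in which all formulae are prenex and all cut formulae have degree $\leq k$.
\end{lemma}
\bprf
The initial sequents include the equality axioms, and they express that $[\,\cdot\,]$ commutes with each step in the formation of a $\Delta_0(\Sigma_n)$-formula. So $[P]\leftrightarrow P$ is derivable. They also give the axioms of $\B$, which have the form $\forall\vec x\exists y\,P$ with $P\in\Pi_1$. The rules $(Coll)$ and $(Ind)$ give the remaining axioms of $\T_{n,k}$, after like quantifiers are contracted by pairing.

The principal formulae of the initial sequents, $(Coll)$ and $(Ind)$ all have degree $\leq k$. By free-cut elimination \cite[section 2.4]{Buss}, cuts on all other formulae can be removed. The remaining formulae are then prenex by the subformula property.
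\eprf

\subsection{Infinitary derivations}

Work in $\B$ and fix an epsilon number $\theta$. Let $\cals=\{\eta:\eta\prec_n\theta\}\cup\{\theta\}$. Sequents now consist of prenex sentences with parameters from $V_\theta$. A literal has the same truth value in all $V_\eta$, $\eta\in\cals$, that contain its parameters.

For $\beta<\theta$, let $\beta^+\leq\theta$ be the least epsilon number above $\beta$. For $c\in V_\theta$ put $\beta[c]=\max\{\beta,\rk(c)\}$, where $\rk$ is the set-theoretic rank. If $c\in V_{\beta^+}$, then $\beta[c]^+=\beta^+$.

\begin{definition}{\rm
Define $\beta\vdash^a_r\Gamma$, for $\beta<\theta$ and $r<\omega$, by recursion on $a\in E_\theta$. It holds if $a\in E_{\beta^+}$, the parameters of $\Gamma$ lie in $V_{\beta^+}$, and one of the following cases applies.
\begin{description}
\item[$(Ax)$] There is a set $\Delta\subset\Gamma$ of sentences of degree $\leq1$ such that $V_\eta\models\bigvee\Delta$ for all $\eta\in\cals$ above $\beta$.
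\item[$(\exists)$] $\exists x\,C(x)\in\Gamma$, and $\beta\vdash^b_r\Gamma,C(c)$ for some $b<a$ and $c\in V_{\beta^+}$.
\item[$(\forall)$] $\forall x\,C(x)\in\Gamma$, and for each $c\in V_\theta$ there is a $b<a$ with $\beta[c]\vdash^b_r\Gamma,C(c)$.
\item[$(cut)$] $\beta\vdash^b_r\Gamma,C$ and $\beta\vdash^b_r\Gamma,\lnot C$ for some $b<a$ and some $C$ of degree $\leq r$.
\item[$(Coll)$] $\exists z[\forall x\in c\,\exists y\in z\,P]\in\Gamma$, and $\beta\vdash^b_r\Gamma,\forall x\exists y[x\in c\to P]$ for some $b<a$.
\end{description}}
\end{definition}

This relation is a set, so all the inductions below are available in $\B$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item {\rm (Weakening)} Suppose $\beta\vdash^a_r\Gamma$, $\beta^+\leq\beta'^+$, $a\leq a'\in E_{\beta'^+}$, $r\leq r'$, and $\Gamma'\supset\Gamma$ has parameters in $V_{\beta'^+}$. Then $\beta'\vdash^{a'}_{r'}\Gamma'$.
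\item {\rm (Inversion)} If $\forall x\,C(x)$ has degree $\geq2$ and $\beta\vdash^a_r\Gamma,\forall x\,C(x)$, then $\beta[c]\vdash^a_r\Gamma,C(c)$ for each $c\in V_\theta$.
\item {\rm (Tautology)} Let $C,C'$ have the same prefix, of length $r$, and parameters in $V_{\beta^+}$. If the matrix of $C$ implies that of $C'$ for all values in $V_\theta$, then $\beta\vdash^{2r}_0\lnot C,C'$. If the matrix of $C'$ holds for all values, then $\beta\vdash^r_0C'$.
\end{enumerate}
\end{lemma}
\bprf
The first two parts follow by induction on $a$. For Inversion, note that a sentence of degree $\geq2$ is never principal in $(Ax)$ or $(Coll)$. The third part follows by induction on $r$, where the case $r=0$ is $(Ax)$.
\eprf

Weakening will be used without mention.

\begin{lemma}\label{lem:embed}{\rm (Embedding)}
Suppose $\Gamma(\vec x)$ has a finitary derivation in which all formulae are prenex and all cut formulae have degree $\leq k$. Then there is an $m\geq1$ such that $\B$ proves $\beta\vdash^{I\cdot m}_k\Gamma(\vec c)$ for all $\theta$, all $\beta<\theta$ and all $\vec c\in V_{\beta^+}$.
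\end{lemma}
\bprf
By induction on the derivation. Free variables which disappear in an inference, other than eigenvariables, are given the value $\emptyset$. Initial sequents become instances of $(Ax)$, since each $V_\eta$ is a model of $\B$. Quantifier rules, cuts and $(Coll)$ translate directly, with $m$ increased by one.

Consider $(Ind)$. By IH, for every $c\in V_\theta$,
\begin{equation}\label{eq:prem}
\beta[c]\vdash^{I\cdot m}_k\Gamma,\lnot A^*(c),A(c).
\end{equation}
Put $h(c)=I\cdot m+\omega\cdot\rk(c)$. We show by induction on $\rk(c)$ that
\begin{equation}\label{eq:ind}
\beta[c]\vdash^{h(c)+2}_k\Gamma,A(c).
\end{equation}
By (\ref{eq:prem}) and a cut, it suffices to show $\beta[c]\vdash^{h(c)+1}_k\Gamma,A^*(c)$. Note that $h(d)+3<h(c)$ for $d\in c$.

\smallskip\noindent{\bf Case} ($\Sigma$).
If $d\notin c$, then $\exists z[d\in c\to P(z,d)]$ is an instance of $(Ax)$. If $d\in c$, cut (\ref{eq:ind}) for $d$ against the axiom $\lnot A(d),\exists z[d\in c\to P(z,d)]$. This gives $\Gamma,\exists z[d\in c\to P(z,d)]$ with height $h(d)+3$. By $(\forall)$ we obtain $\beta[c]\vdash^{h(c)}_k\Gamma,\forall y\exists z[y\in c\to P(z,y)]$. Now apply $(Coll)$.

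\smallskip\noindent{\bf Case} ($\Pi$).
Let $v\in V_\theta$ and $\beta'=\beta[c][v]$. Suppose $v=\langle u,d\rangle$ with $d\in c$. Tautology and $(\exists)$ give $\beta'\vdash^{2k-1}_0\lnot A(d),C^*(v,c)$. A cut with (\ref{eq:ind}) for $d$ gives $\beta'\vdash^{h(d)+3}_k\Gamma,C^*(v,c)$. For any other $v$, the matrix of $C^*(v,c)$ is identically true, so $\beta'\vdash^{k-1}_0C^*(v,c)$. By $(\forall)$ we obtain $\beta[c]\vdash^{h(c)}_k\Gamma,A^*(c)$.

\smallskip
This proves (\ref{eq:ind}). For $c\in V_{\beta^+}$ it yields $\beta\vdash^{I\cdot(m+1)}_k\Gamma,A(c)$.
\eprf

\begin{lemma}\label{lem:cut}
Let $r\geq1$.
\begin{enumerate}
\item {\rm (Reduction)} Let $C\equiv\exists x\,C_0(x)$ have degree $r+1$. If $\beta\vdash^a_r\Gamma,\lnot C$ and $\beta\vdash^b_r\Delta,C$, then $\beta\vdash^{a+b}_r\Gamma,\Delta$.
\item {\rm (Cut-elimination)} If $\beta\vdash^a_{r+1}\Gamma$, then $\beta\vdash^{\omega^a}_r\Gamma$.
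\end{enumerate}
\end{lemma}
\bprf
Reduction is proved by induction on $b$. If $C$ is not principal in the last inference, apply IH to the premises and repeat the inference. Otherwise the inference is $(\exists)$, since $C$ has degree $\geq2$. So $\beta\vdash^{b_0}_r\Delta,C,C_0(c)$ for some $b_0<b$ and $c\in V_{\beta^+}$. IH gives $\beta\vdash^{a+b_0}_r\Gamma,\Delta,C_0(c)$. Inversion and $\beta[c]^+=\beta^+$ give $\beta\vdash^a_r\Gamma,\lnot C_0(c)$. Now cut on $C_0(c)$.

Cut-elimination follows by induction on $a$. Use Reduction for cuts of degree $r+1$, together with $\omega^b+\omega^b\leq\omega^a$ for $b<a$.
\eprf

\begin{lemma}\label{lem:sound}{\rm (Soundness)}
Suppose $\beta\vdash^a_1\Gamma$, where each member of $\Gamma$ has degree $\leq1$ or is of the form $\forall x\exists y$ followed by a literal. Then $V_\delta\models\bigvee\Gamma$ for every $a$-large $\delta\in\cals$ above $\beta$.
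\end{lemma}
\bprf
By induction on $a$, for all $\beta,\Gamma,\delta$. The premises of the last inference again have the stated form, and $\beta^+\leq\delta$.

The case $(Ax)$ is immediate. For $(\exists)$ and $(cut)$, the height $b$ of the premises lies in $E_\delta\cap a$. So $\delta$ is $b$-large and IH applies. In $(\exists)$ the witness lies in $V_\delta$. For $(\forall)$, let $c\in V_\delta$. Then $\beta[c]<\delta$, so the height of the premise for $c$ lies in $E_\delta\cap a$, and IH applies again.

Consider $(Coll)$, with a premise of height $b\in E_\delta\cap a$. Suppose all members of $\Gamma$ are false in $V_\delta$. For each member beginning with $\forall$, pick a counterexample in $V_\delta$. Since $\delta$ is $a$-large, there is a $b$-large $\eta\prec_n\delta$ above $\beta$ such that $V_\eta$ contains these finitely many sets. Then $\eta\in\cals$.

Literals are absolute, and the falsity of an existential sentence of degree $1$ persists downwards. So all members of $\Gamma$ are false in $V_\eta$. By IH, $V_\eta\models\forall x\exists y[x\in c\to P]$. By absoluteness of $P$, the set $z=V_\eta\in V_\delta$ witnesses the principal formula in $V_\delta$. This is a contradiction.
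\eprf

\noindent{\bf Proof} of Theorem \ref{th:upper}.
Write $D$ as $\forall x\exists y\,P$ with $P\in\Pi_n$. By Lemmata \ref{lem:finitary} and \ref{lem:embed} there is an $m$ such that, provably in $\B$, $0\vdash^{I\cdot m}_k\forall x\exists y[P]$ holds for each $\theta$. Applying Cut-elimination $k-1$ times gives $0\vdash^{\lambda_{k,m}}_1\forall x\exists y[P]$. If $\theta$ is $\lambda_{k,m}$-large, Soundness gives $V_\theta\models D$. Any larger $m$ also works, by Proposition \ref{prp:large}.

For the second assertion, given $x$, pick $\theta\in C_{\lambda_{k,m}}$ with $x\in V_\theta$. Then $\exists y\,P$ holds in $V_\theta$, and hence in $V$. The converse is Lemma \ref{lem:lower}.
\eprf

\section{Proofs of Theorems \ref{th:frag}, \ref{th:zero} and \ref{th:general}}\label{sect:proof}

Throughout, $D$ denotes the sentence $\exists x\in L_{\omega_1}\varphi(x)$.
\medskip

\noindent{\bf Proof} of Theorem \ref{th:frag}.
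We have $\alpha_m=\omega^{\lambda_{k,m}}$. In $T$, Lemma \ref{lem:lower} gives $\sigma<\theta$ in $C_{\lambda_{k,m}}$. Then $\Psi^\theta_I\alpha_m\leq\sigma<\theta$ by Lemma \ref{lem:compare}. Together with Lemma \ref{lem:psi}.\ref{lem:psi2}, this proves part 1 and the `if' direction of part 2.

Assume $T\vdash D$. Take $m\geq1$ as in Theorem \ref{th:upper} for the $\Pi_{n+2}$-sentence $(V=L)\to D$. Work in $\B+(V=L)+\Psi_n\alpha_{m+1}\dn$, and let $\theta$ witness the last axiom. Put $H=\calh^\theta_{\alpha_{m+1}}(\emptyset)$ and $\sigma=\Psi^\theta_I\alpha_m$.

By monotonicity $\sigma<\theta$, so $\sigma\in C_{\lambda_{k,m}}$ by Lemma \ref{lem:compare}. Hence $V_\sigma=L_\sigma\models D$. Moreover $\sigma\in H$, because $\alpha_m\in H\cap\alpha_{m+1}$. Let $\xi$ be least such that $L_\sigma\models\exists x\in L_\xi\,\varphi(x)$. It is countable and $\Sigma_1$-definable from $\sigma$. Therefore $\xi\in H\cap\omega_1=\Psi_{\omega_1,n}\alpha_{m+1}$. Since $\varphi\in\Sigma_{n+1}$ and $\sigma\in C^{(n)}$, a witness in $L_\sigma$ is a true witness.
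\eprf

\noindent{\bf Proof} of Theorem \ref{th:zero}.
In $\ZFL$ we have $\Psi_n0\dn$. Assume $D$. By Lemma \ref{lem:witness}, some countable $\xi$ with $\exists x\in L_\xi\,\varphi(x)$ is $\Sigma_n$-definable without parameters. Then $\xi<\Psi_{\omega_1,n}0$ by Lemma \ref{lem:psi}.\ref{lem:psi2}.
\eprf

\noindent{\bf Proof} of Theorem \ref{th:general}.
The formula $x=\vartheta_m$ is $\Sigma_{j+1}$ by Proposition \ref{prp:correct}. If $\delta_m$ exists, then $\vartheta_m$ is countable, being the strict supremum of finitely many countable ordinals.

Next, $T$ proves that $\delta_m$ exists. In case (a), write $A$ as $\exists y\,A_0(y)$ with $A_0\in\Pi_{n+1}$. Then $A$ holds in each $V_\delta$ with $\delta\in C^{(n)}$ that contains a witness, and Lemma \ref{lem:lower} applies. In case (b), take $\delta\in C^{(l)}$ for a sufficiently large $l$ and use Lemma \ref{lem:next}. The `if' direction follows.

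Assume $T\vdash D$. We claim that for all sufficiently large $m$,
\begin{equation}\label{eq:good}
\B\vdash\forall\delta\,(\delta\mbox{ is $m$-large}\land V_\delta\models A\ \to\ V_\delta\models D).
\end{equation}
In case (a), this is Theorem \ref{th:upper} for $A\to D$. In case (b), let $\delta$ be $(m,1)$-large. Then $V_\delta$ satisfies $\B$ and the schemata of Separation and Foundation. It satisfies $\Sigma_m$-Collection, since the $\eta\prec_m\delta$ are cofinal in $\delta$. For large $m$ this covers all axioms used in the given proof.

Choose $m$ so large that (\ref{eq:good}) holds and the formula `$\xi$ is the least ordinal with $\exists x\in L_\xi\,\varphi(x)$' is among the first $m$ formulae. In $V_{\delta_m}$ this formula defines a countable ordinal, which is therefore below $\vartheta_m$. Since $\varphi\in\Sigma_{j+1}$ and $\delta_m\in C^{(j)}$, a witness in $V_{\delta_m}$ is a true witness.
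\eprf

\noindent{\bf Remark}.
If $T\vdash V=L$, the conclusion of Theorem \ref{th:general} holds also for $j=0$, with the following $\vartheta_m$. Let $\chi_m$ say that there is an $m$-large $\delta$ with $V_\delta\models A$. Let $\vartheta_m$ be the least $\xi$ with $L_\xi\models\B+\chi_m$. This is a $\Sigma_1$-definition.

In $T$, the theory $\B+\chi_m$ holds in $V_\theta=L_\theta$ for large $\theta\in C^{(1)}$. So $\vartheta_m$ exists and is countable by condensation. If $\varphi\in\Sigma_1$ and $T\vdash D$, then (\ref{eq:good}) gives $\B+\chi_m\vdash D$ for some $m$. Hence $L_{\vartheta_m}$ contains a witness for $\varphi$.
\medskip

\noindent{\bf Proof} of Corollary \ref{cor:ord}.
By Lemmata \ref{lem:next} and \ref{lem:compare}, $\ZFL$ proves
\begin{equation}\label{eq:all}
\exists\theta\in C^{(n)}\,\forall i<\omega\,[\Psi^\theta_I\omega_i(I+1)<\theta].
\end{equation}

\ref{cor:ord}.\ref{cor:ord1}. By Theorem \ref{th:frag}, the left side is $\sup_m\Psi_{\omega_1,n}\alpha_m$. We have $\sup_m\alpha_m=\omega_k(I\cdot\omega)=\omega_{k+1}(I+1)$. The hull of $\emptyset$ at this notation is the union of the hulls at the $\alpha_m$. Now use Lemma \ref{lem:psi}.\ref{lem:psi2}.

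\ref{cor:ord}.\ref{cor:ord2}. The equality follows from Theorem \ref{th:general}. By (\ref{eq:all}) for $n=j$, the leftmost ordinal and its successor are $\Sigma_{j+1}$-definable and provably countable in $\ZFL$. This gives the first inequality.

Since $I$ is inaccessible, there is a least $\delta\in C^{(j)}$ with $V_\delta\models\ZFL$. Let $\beta$ be the supremum of the countable ordinals definable in $V_\delta$. Then $|\ZFL|_{j+1}\leq\beta$, since $\Sigma_{j+1}$-formulae persist from $V_\delta$. As $\beta$ is countable and $\Sigma_{j+1}$-definable, $\beta<\Psi_{\omega_1,j+1}0$.

\ref{cor:ord}.\ref{cor:ord3}. By Lemma \ref{lem:psi}.\ref{lem:psi2}, $\Psi_{\omega_1,n}0$ is the set of $\Sigma_n$-definable countable ordinals. By the previous part, $\Psi_{\omega_1,n}0\leq\Psi_{\omega_1,n}\omega_n(I+1)<\Psi_{\omega_1,n+1}0$.
\eprf

\noindent{\bf Remark}.
Arai \cite[section 6]{Arai} expected $\ZFL$ to be partially conservative over a weak base theory with $V=L$ and the existence of the ordinals $\Psi_{\omega_1,n}\omega_n(I+1)$. With existence formalized as in Definition \ref{df:conv}, this holds for all sentences:
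\[
\ZFL\ \mbox{ is equivalent to }\ \B+(V=L)+\{\Psi_n\omega_n(I+1)\dn:n\geq2\}.
\]
One direction is (\ref{eq:all}). For the other, the axioms give a $\theta\in C^{(n+2)}$ for each $n$. If $C^{(n)}$ were bounded, this $\Sigma_{n+2}$-statement would have a witness below $\theta$, contradicting $\theta\in C^{(n)}$. So each $C^{(n)}$ is unbounded, and the schemata of $\ZF$ follow by reflection.

The proof of Theorem \ref{th:frag} gives a finer version. For $n\geq2$, the theory $\T_{n,k}+(V=L)$ has the same $\Sigma_{n+1}$-theorems as $\B+(V=L)+\{\Psi_n\omega_k(I\cdot m)\dn:m\geq1\}$.
\medskip

Like those of \cite{Arai}, our bounds are non-effective, and they yield no recursive notation system for $\ZF$. We also leave one family of fragments open.
\medskip

\noindent{\bf Problem}.
For $k\geq2$, determine the exact bound when $\Pi_{n+k}$-Induction is replaced by $\Sigma_{n+k}$-Induction. This theory lies between $\T_{n,k-1}$ and $\T_{n,k+1}$. Lemma \ref{lem:embed} does not apply to it, since the bounded quantifier in the induction hypothesis then raises the degree.

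\end{document}
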